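\documentclass[leqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{nota}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathscr F_{\theta,\boldsymbol f}}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Torsion in the $K$-theory of Furstenberg algebras]
{Torsion in the $K$-theory of Furstenberg transformation group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

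\begin{abstract}
Reihani proved that the $K$-groups of the crossed product by a Furstenberg transformation of $\mathbb T^n$ have a rank depending only on $n$, and found a combinatorial and an asymptotic formula for it. We obtain corresponding results for the torsion. For every prime $p>n/2$ not dividing the degrees of the transformation, we give the multiplicity of each cyclic group $\Z/p^j$ by a closed formula. For large $n$ we find all the primes that occur. For Anzai transformations we prove that the torsion subgroup of $K_0\oplus K_1$ has order $\exp(2^n(\frac12\log n+C+o(1)))$, with an explicit constant $C$. Finally, we classify the algebras of ascending Furstenberg transformations, which answers a question of Reihani.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent Furstenberg's skew products \cite{F} are basic examples of minimal homeomorphisms of tori. In the uniquely ergodic case their crossed products are classified by ordered $K$-theory \cite{LP}. Reihani \cite{R} determined the rank of the $K$-groups and the order on $K_0$. The remaining part of the invariant is the torsion, which is the subject of this paper.

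\begin{defi}
Let $n\ge2$. A \textbf{Furstenberg transformation} is a homeomorphism of $\mathbb T^n$ whose inverse has the form
\[(\zeta_1,\dots,\zeta_n)\mapsto(e^{2\pi i\theta}\zeta_1,\,f_1(\zeta_1)\zeta_2,\,\dots,\,f_{n-1}(\zeta_1,\dots,\zeta_{n-1})\zeta_n),\]
where $f_i:\mathbb T^i\to\mathbb T$ is continuous, of degree $k_i\neq0$ in $\zeta_i$. We write $\FF$ for the crossed product and put $B=k_1\cdots k_{n-1}$. The transformation is \textbf{ascending} if $f_i=\zeta_i^{k_i}$ and $k_1\mid k_2\mid\dots\mid k_{n-1}$. When moreover all $k_i=1$, it is the \textbf{Anzai transformation}, with crossed product $\mathscr A_{n,\theta}$.
\end{defi}

\noindent By \cite{R}, both $K$-groups of $\FF$ have the same rank
\begin{equation}\label{an}
a_n\sim\sqrt{24/\pi}\;2^nn^{-3/2},
\end{equation}
and $a_{2l+1}$ counts the subsets of $\{-l,\dots,l\}$ with sum zero.

\begin{rema}
Ji \cite{Ji} stated a formula for the torsion in the ascending case, and based a classification of these algebras on it. Reihani computed $K_*(\mathscr A_{n,\theta})$ by machine for $n\le12$ and found that the formula fails for $n=6$. He then asked whether different ascending transformations with the same $\theta$ can have isomorphic algebras \cite[Remark 1.7]{R}. We know of no later general result on this torsion.
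\end{rema}

\noindent Our main result, Theorem \ref{main}, gives the $p$-primary torsion of $K_0(\FF)$ and $K_1(\FF)$ for all $n$ and all primes $p>n/2$ with $p\nmid B$. Its simplest case extends Reihani's count. If $p\ge n=2l+1$, then $K_*=K_0\oplus K_1$ has one summand $\Z/p$ for each subset of $\{-l,\dots,l\}$ whose sum is a nonzero multiple of $p$. For $n/2<p<n$ the formula has a second parameter, and higher powers of $p$ appear.

Two further results involve all primes. For large $n$, the group $K_*(\FF)$ has $p$-torsion exactly when $p\mid B$ or $2p-1\le\lfloor n^2/4\rfloor$ (Theorem \ref{primes}). The counterpart of \eqref{an} is
\[\log|\tor K_*(\mathscr A_{n,\theta})|=2^n\bigl(\tfrac12\log n+C+o(1)\bigr),\]
with $C$ given in Theorem \ref{growth}. Lastly, Theorem \ref{class} shows that in the ascending case $K_1$ alone determines $|k_1|,\dots,|k_{n-1}|$. The signs can be changed by a conjugacy, so Reihani's question has a negative answer.

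The problem concerns the Smith normal forms attached to exterior powers of a Jordan block. Their Jordan types modulo $p$, which give the number of cyclic summands but not their orders, were found by Almkvist and Fossum \cite{AF} for $p\ge n$, and recursively by Himstedt and Symonds \cite{HS} for $p=2$. The closest integral results we know concern tensor powers of a $2\times2$ block: Wilson's diagonal form \cite{W}, and the work of Lee and Packer \cite{LeP} and of Faulkner Valiente and Miller Eismeier \cite{FM}. We use Donkin's description \cite{D} of the tilting modules of $SL_2$.

Section 2 sets up the algebra and proves a splitting lemma. Section 3 computes the $p$-torsion. Sections 4 and 5 treat the set of torsion primes and the order of the torsion. Section 6 contains the classification, and Section 7 records what remains open. The facts about tilting modules are collected in an appendix.

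\section{$K$-groups of $\FF$ and a splitting lemma}

\begin{nota}
For $0\le i<n$ let $w_i=2i-n+1$. For $I\subset\{0,\dots,n-1\}$ let $w(I)=\sum_{i\in I}w_i$, and similarly for other sequences. Put $[d]_z=z^{d-1}+z^{d-3}+\dots+z^{1-d}$. The coefficient of $z^c$ in a Laurent polynomial $\chi$ is $\langle z^c\rangle\chi$. We set $\beta(\chi)=\langle z^0\rangle\chi+\langle z^1\rangle\chi$, so that $\beta([d]_z)=1$ for $d\geq 1$. A bar denotes reduction modulo $p$, and $E^{(k)}=E^k/k!$.
\end{nota}

\noindent We shall often use that
\begin{equation}\label{210}
\langle z^c\rangle(z+2+z^{-1})[d]_z=2,\ 1,\ 0\quad\text{for}\quad |c|<d,\ |c|=d,\ |c|>d,\ \text{respectively}.
\end{equation}

The transformation induces an upper unitriangular matrix $\mathsf A$ on $\Z^n$, with superdiagonal $k_1,\dots,k_{n-1}$. By \cite[Theorem 2.1]{R},
\begin{equation}\label{PV}
K_i(\FF)\cong\bigoplus_{r\equiv i\ (2)}\coker(\wedge^r\mathsf A-1)\ \oplus\bigoplus_{r\not\equiv i\ (2)}\ker(\wedge^r\mathsf A-1).
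\end{equation}
By \cite[Theorems 5.1 and 6.3]{R}, the corank of $\wedge^r\mathsf A-1$ is
\[a_{n,r}=\beta\Bigl(\sum_{|I|=r}z^{w(I)}\Bigr),\qquad\text{and}\qquad a_n=\sum_ra_{n,r}.\]
So we have to find $\mathscr T_r=\tor\coker(\wedge^r\mathsf A-1)$.

Fix a prime $p\nmid B$. Let $R$ be the ring of $p$-adic integers, $V_d=R[x]/(x^d)$ and $V=V_n$. The last basis vector of $R^n$ is cyclic for $\mathsf A-1$. Hence $\mathsf A$ is conjugate over $R$ to multiplication on $V$ by any polynomial $1+x+\cdots$. We choose
\[u(x)=\sum_{i<p}x^i/i!.\]
Let $L$ be the derivation of $\Lambda^*V$ induced by $x$, and give $x^i$ the weight $w_i$. Then $L$ raises weights by $2$, and $\wedge^ru-1$ is $L$ plus terms raising weights by more than $2$. On $\Lambda^rV$ the operator $L$ also has corank $a_{n,r}$ \cite[Proposition 6.1]{R}.

The next lemma produces the cyclic summands.

\begin{lemm}\label{split}
Let $X,U,Z$ be commuting endomorphisms of a free $R$-module $M$ of finite rank, with $X^p=U+pZ$. Suppose that for each $j\ge0$ we have $e_j$ vectors $v\in M$ with $U^{j+1}v=0$ and $e_j$ functionals $\eta\in M^*$ with $\eta U^{j+1}=0$, such that the square matrix
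\[\bigl(\eta(X^{p-1}U^jZ^{j+1}v)\bigr)_{\eta,v}\]
is invertible modulo $p$. Then $H=\bigoplus_j(\Z/p^{j+1})^{e_j}$ is a direct summand of $\coker X$. Here only finitely many $e_j$ are nonzero.
\end{lemm}
\begin{proof}
Put $W_j=X^{p-1}\sum_{i=0}^j(-U)^{j-i}(pZ)^i$. Then
\[XW_j=p^{j+1}Z^{j+1}-(-U)^{j+1}.\]
For the given $v$ of index $j$, the class of $Z^{j+1}v$ in $\coker X$ is therefore killed by $p^{j+1}$. These classes define a map $H\to\coker X$. For the given $\eta$ of index $j$, we have $\eta W_jX\equiv0\pmod{p^{j+1}}$. So the functionals $\eta W_j$ define a map $\coker X\to H$.

Consider the composite on $H/pH$. It is block triangular, because a homomorphism $\Z/p^{i+1}\to\Z/p^{j+1}$ with $i<j$ takes values in the multiples of $p$. Its diagonal blocks are the given matrices, up to sign. Hence the composite is an automorphism of $H$.
\end{proof}

\section{The $p$-torsion for $p>n/2$}

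\subsection{The formula}
Write $n=mp+s$ with $0\le s<p$. For $0\le i<n$, write $i=ap+e$ with $0\le e<p$, and put
\[(h_i,c_i)=\begin{cases}(2a-m,\ 2e-s+1)&\text{if }e<s,\\ (2a-m+1,\ 2e-s-p+1)&\text{if }e\ge s.\end{cases}\]
Then $w_i=ph_i+c_i$. Define
\[\mu_{r,h}(z)=\sum_{|I|=r,\ h(I)=h}z^{c(I)},\qquad
\Theta_j(\chi)=\sum_{k=j+2,\,j+4,\dots}\langle z^{kp}\rangle(z+2+z^{-1})\chi,\]
and, for $j\ge0$,
\[\boxed{t_{r,j}=\Theta_j(\mu_{r,j}-\mu_{r,j+2}).}\]

\begin{theo}\label{main}
Let $p>n/2$ be a prime with $p\nmid B$. The $p$-primary part of $\mathscr T_r$ is $\bigoplus_{j\ge0}(\Z/p^{j+1})^{t_{r,j}}$. The $p$-primary torsion of $K_i(\FF)$ is the direct sum of these groups over $r\equiv i\pmod 2$.
\end{theo}

\noindent We prove a version with an error term, which is needed again in Section 5. Let
\[\delta=\#\{I: h(I)\ge p\ \text{ or }\ c(I)\ge p^2\}.\]
Write $y\approx y'$ if $|y-y'|\le n^K\delta$ for an absolute constant $K$. All weights and Jordan block sizes below are $O(n^2)$, so such relations may be summed over them. The largest value of $c(I)$ is
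\[c_{\max}=(m+1)\lfloor s^2/4\rfloor+m\lfloor(p-s)^2/4\rfloor.\]
If $p>n/2$, then $m\le1$, $h(I)\le s<p$ and $c_{\max}<p^2$. In that case $\delta=0$ and $\approx$ means equality. Thus Theorem \ref{main} is a special case of the following.

\begin{prop}\label{approx}
Suppose $n<p^2$, and let $X$ be either $\wedge^ru-1$ or $L$, acting on $M=\Lambda^rV$. Then
\[\tor\coker X\cong H'\oplus\bigoplus_{0\le j\le n^2}(\Z/p^{j+1})^{e_j},\]
where $e_j\approx t_{r,j}$ and the minimal number of generators of $H'$ is $\approx0$.
\end{prop}

\subsection{Two commuting actions of $SL_2$}\label{two}
Assume $n<p^2$. For $d\le p$, the module $V_d$ is the $(d-1)$-st symmetric power of the standard $SL_2$-module over $R$, with raising operator $x$. Sorting the $x^i$ according to whether $e<s$ gives
\begin{equation}\label{dec}
V=(V_{m+1}\otimes V_s)\oplus(V_m\otimes V_{p-s}).
\end{equation}
Let $G'=SL_2$ act on the first factors and $G=SL_2$ on the second. Their weights on $x^i$ are $h_i$ and $c_i$. The raising operator of $G'$ is $x^p$. That of $G$ is an operator $x_0$ with $x_0^p=0$, and $x-x_0$ strictly raises $h$.

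Let $Y$ and $E$ be the derivations of $M$ induced by $x^p$ and $x_0$, and let $M_h$ be the weight spaces of $G'$. The $G$-character of $M_h$ is $\mu_{r,h}$. Put
\[(U,X_0)=(Y,E)\ \text{ if }X=L,\qquad (U,X_0)=(e^Y-1,\,e^E-1)\ \text{ if }X=\wedge^ru-1.\]
In both cases $X^p\equiv U\pmod p$. In the first case this is the Leibniz rule. In the second it follows from $u(x)^p\equiv u(x^p)=\exp(x^p)$. Hence $Z=(X^p-U)/p$ is integral, and $X,U,Z$ commute.

Neither $X$ nor $Z$ lowers $h$, and their $h$-preserving parts are $X_0$ and $X_0^p/p$. Let
\[P_j=\{v\in M_{-j}:Y^{j+1}v=0\},\qquad Q_j=\{\eta\in M_j^*:\eta Y^{j+1}=0\},\]
where $\eta$ is extended by zero to the other weight spaces. These vectors and functionals are killed by $U^{j+1}$. Comparing weights, we get
\begin{equation}\label{pair}
\eta(X^{p-1}U^jZ^{j+1}v)=\eta(Y^jD_jv),\qquad D_j=X_0^{(j+2)p-1}/p^{j+1}.
\end{equation}
The operator $D_j$ is integral and preserves $P_j$.

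\begin{proof}[Proof of Proposition \ref{approx}]
We use the notation of Appendix \ref{tilt}.

\emph{Step 1: primitive vectors.} By Lemma \ref{T}, $\bar M$ is tilting for $G'$, and each $\bar M_h$ is tilting for $G$. Fix a decomposition of $\bar M$ under $G'$. Call the sum of the summands $T(\lambda)$ with $\lambda<p$ the \emph{good part}. Each of these is a single Jordan block of $Y$. There are at most $\delta$ other summands, so their total dimension is $\approx0$.

Let $P_j'=\{v\in\bar M_{-j}:Y^{j+1}v=0\}$. The $G$-map
\[P'_j\oplus\bar M_{-j-2}\to\bar M_{-j},\qquad(v,v')\mapsto v+Yv',\]
is bijective on the good part. So its kernel and cokernel have dimension $\approx0$. Write
\[\chi_j:=\mu_{r,j}-\mu_{r,j+2}=\sum_\lambda n_{j,\lambda}\ch T(\lambda),\qquad n_{j,\lambda}\in\Z.\]
For every power or divided power $D$ of $E$, it follows that
\begin{equation}\label{rk}
\rank(D|P'_j)\approx\sum_{\lambda<p^2}n_{j,\lambda}\rank(D|T(\lambda)).
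\end{equation}
Here and below the terms with $\lambda\ge p^2$ may be dropped, since $\bar M$ has at most $\delta$ such $G$-summands. By Lemma \ref{T},
\begin{equation}\label{tj}
t_{r,j}\approx\sum_{p-1\le\lambda<p^2}n_{j,\lambda}\,\varepsilon_\lambda(b_\lambda-j)_+\approx\rank\bigl(E^{((j+2)p-1)}|P_j'\bigr).
\end{equation}

\emph{Step 2: a direct summand.} On the good part, the map $Y^{j+1}:\bar M_{-j}\to\bar M_{j+2}$ is surjective and $Y^j:\bar M_{-j}\to\bar M_j$ is bijective. The same holds in characteristic zero. Hence $\bar P_j$ has codimension $\approx0$ in $P'_j$, and $\bar Q_j$ has codimension $\approx0$ in the annihilator of $Y^{j+1}\bar M_{-j-2}$. On the good part we also have $\bar M_j=Y^jP_j'\oplus Y^{j+1}\bar M_{-j-2}$. Therefore
\[\dim\{v\in\bar P_j:\eta(Y^jv)=0\text{ for all }\eta\in\bar Q_j\}\approx0.\]

Let $e_j$ be the rank modulo $p$ of the pairing \eqref{pair} on $Q_j\times P_j$. We have just shown that $e_j\approx\rank(D_j|\bar P_j)$. If $j\le p-2$, then $((j+2)p-1)!$ has valuation $j+1$. So the component of $D_j$ of lowest $c$-degree is a unit times $E^{((j+2)p-1)}$. The rank of an operator is at least that of its lowest component. By \eqref{tj},
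\begin{equation}\label{low}
e_j\ge t_{r,j}-n^K\delta.
\end{equation}
This also holds for $j\ge p-1$, where $t_{r,j}\approx0$ because $b_\lambda\le p-1$. By Lemma \ref{split}, $\bigoplus_j(\Z/p^{j+1})^{e_j}$ is a direct summand of $\coker X$.

\emph{Step 3: the number of generators.} Let $g_d$ be the number of Jordan blocks of size $d$ of $L$ on $\bar M$. Since $L$ is the lowest component of $X$ for the weight $w$, the group $\tor\coker X$ needs at most $\sum_dg_d-a_{n,r}$ generators.

On $\bar M$ we have $L^p=Y$. Consider its subquotients
\[N_j=\ker Y^{j+1}/(\ker Y^j+Y\ker Y^{j+2}).\]
An $L$-block of size $jp+e$, with $1\le e\le p$, contributes an $L$-block of size $e$ to $N_j$. If $j\ge1$, it also contributes one of size $p-e$ to $N_{j-1}$. It contributes nothing else.

The natural map $P_j'\to N_j$ commutes with $E$ and is bijective on the good part. In particular, the components of $N_j$ of $h$-weight other than $-j$ have dimension $\approx0$. As $L-E$ strictly raises $h$, it has rank $\approx0$ on $N_j$. Thus $\rank(L^i|N_j)\approx\rank(E^i|P'_j)$ for $i\le p$. Numbers of Jordan blocks are second differences of these ranks. So \eqref{rk} and Lemma \ref{T} give
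\begin{align}
g_{jp+e}+g_{(j+2)p-e}&\approx n_{j,e-1}\qquad(1\le e<p),\label{g1}\\
g_{(j+1)p}&\approx\sum_{p-1\le\lambda<p^2}n_{j,\lambda}\,\varepsilon_\lambda(b_\lambda+1).\label{g2}
\end{align}

On the other hand, $w=ph+c$ implies
\[a_{n,r}=\sum_j\beta\bigl(\chi_j\,[j+1]_{z^p}\bigr)=\sum_{j,\lambda}n_{j,\lambda}\,\beta\bigl(\ch T(\lambda)\,[j+1]_{z^p}\bigr).\]
By \eqref{g1} and the identity
\[[e]_z[j+1]_{z^p}+[p-e]_z[j]_{z^p}=[jp+e]_z,\]
the terms with $\lambda<p-1$ have sum $\approx\sum_{p\nmid d}g_d$. We subtract the remaining terms from \eqref{g2}, using Lemma \ref{T}, and find
\[\sum_dg_d-a_{n,r}\approx\sum_j\sum_{p-1\le\lambda<p^2}n_{j,\lambda}\,\varepsilon_\lambda(b_\lambda-j)_+\approx\sum_jt_{r,j}.\]
Together with \eqref{low}, this forces $e_j\approx t_{r,j}$ and leaves $\approx0$ generators for a complement $H'$.
\end{proof}

\begin{coro}\label{crit}
Let $p>n/2$ and $p\nmid B$. Then $K_*(\FF)$ has $p$-torsion if and only if $c_{\max}\ge2p-1$. If $p\ge n$, then $c_{\max}=\lfloor n^2/4\rfloor$, and the $p$-part of $\mathscr T_r$ is elementary abelian of rank
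\[\#\{I:|I|=r,\ w(I)\equiv0\text{ or }1\ (\mathrm{mod}\ 2p)\}-a_{n,r}.\]
\end{coro}
\begin{proof}
If $c_{\max}<2p-1$, all $t_{r,j}$ vanish. The wedge product of the $x^i$ with $c_i>0$ lies in $P_0$. So in that degree $r$, the character $\chi_0$ of $P_0$ contains $[c_{\max}+1]_z$. By \eqref{210}, $t_{r,0}>0$ if $c_{\max}\ge 2p-1$. For $p\ge n$ we have $h_i=0$ and $c_i=w_i$, and the last formula follows from $\mu_{r,0}(z)=\mu_{r,0}(z^{-1})$.
\end{proof}

\begin{example}
For $n=12$ and $p\ge7$ only $j=0$ contributes. The numbers of summands $\Z/p$ are as follows.
\[\begin{array}{|c|c|c|c|c|c|}\hline
p&7&11&13&17&\ge19\\\hline\hline
K_0(\mathscr A_{12,\theta})&0&8&26&2&0\\\hline
K_1(\mathscr A_{12,\theta})&2&10&28&4&0\\\hline
\end{array}\]
This agrees with \cite[Table 1]{R}, except that the factor $(\Z/13)^4$ printed there in $K_1$ should be $(\Z/13)^{14}$. As an independent check, the Jordan blocks modulo $13$ have size at most $13$, and $\sum_{r\text{ odd}}a_{12,r}=130$. So there are at least $\lceil2^{11}/13\rceil-130=28$ summands.

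For $n=18$, $p=17$ and $r=9$, the polynomial $\chi_1$ is the character of $\Lambda^8V_{16}$. Its top weight is $64\ge3p-1$. Hence $K_1(\mathscr A_{18,\theta})$ has a summand $\Z/17^2$.
\end{example}

\section{The primes occurring in the torsion}

\begin{theo}\label{primes}
There is an absolute constant $n_0$ such that, for $n\ge n_0$, the group $K_*(\FF)$ has an element of prime order $p$ if and only if $p\mid B$ or $2p-1\le\lfloor n^2/4\rfloor$.
\end{theo}
\begin{proof}
The only nonzero minor of order $n-1$ of $\mathsf A-1$ is $B$, so $|\mathscr T_1|=|B|$. In view of Corollary \ref{crit}, it remains to find $p$-torsion when $p<n$ and $p\nmid B$.

Suppose first that $p>n^{2/3}$. One summand in \eqref{dec} is $V_l\otimes V_d$ with $d\ge p/2$ and $1\le l<p$. Put $a=\lfloor d/2\rfloor$, and write $2p-1=le+i$ with $0\le i<l$. For large $n$ we have $e+1\le a(d-a)$. Choose partitions $\pi\subset\pi'$ of $e$ and $e+1$ inside an $a\times(d-a)$ rectangle, and let $\xi,\xi'$ be the corresponding Pl\"ucker coordinates on $\Lambda^aV_d$. With $v_0=1\wedge x\wedge\dots\wedge x^{a-1}$, the hook length formula gives
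\[(\xi+t\xi')(e^{zE}v_0)=\alpha z^e+t\alpha'z^{e+1}.\]
Here $\alpha,\alpha'$ are reciprocals of products of hook lengths, and so are units of $R$.

The form $\xi+t\xi'$ is decomposable, since the two index sets differ in one element. Regard $V_l\otimes V_d$ as $l$ copies of $V_d$. Let $v$ be the wedge product of the $l$ copies of $v_0$, and $\eta_t$ that of the $l$ copies of $\xi+t\xi'$. By decomposability, $GL(V_l)$ acts on both through powers of the determinant. So $v\in P_0$, and the coefficient $\eta$ of $t^i$ in $\eta_t$ lies in $Q_0$. Moreover
\[\eta(e^{zE}v)=\tbinom li\alpha^{l-i}\alpha'^{\,i}z^{2p-1}.\]
Hence $\eta(D_0v)=\eta(E^{2p-1}v)/p$ is a unit. By \eqref{pair} and Lemma \ref{split}, there is a summand $\Z/p$.

Now let $p\le n^{2/3}$. It suffices to show that $\bar X=\wedge^*\bar{\mathsf A}-1$ has corank greater than $a_n$. Let $q$ be the least power of $p$ with $q\ge n$. Then $\bar X^q=0$, so the corank is at least $2^n/q$. We have $q\le n^{4/3}$ unless $n^{1/3}\le p<n^{1/2}$. In that range $q=p^3$, which is at most $n^{3/2}/\sqrt8$ when $p^2\le n/2$. Since $8>24/\pi$, formula \eqref{an} settles these cases.

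There remains $n/2<p^2<n$. Then $\bar{\mathsf A}^{p^2}$ has $k=n-p^2$ Jordan blocks of size $2$, and its other blocks have size $1$. The corank of $\bar X^{p^2}=\wedge^*\bar{\mathsf A}^{p^2}-1$ is at least the corank for the same block sizes in characteristic zero. By $\mathfrak{sl}_2$-theory and Wallis' inequality, the latter is
\[\beta\bigl(2^{n-2k}(z+2+z^{-1})^k\bigr)=2^{n-2k}\binom{2k+1}k\ge\frac{2^{n+1}}{\sqrt{\pi(k+2)}}.\]
The corank of $\bar X$ is at least $p^{-2}$ times this. The inequality of the means gives $p^2\sqrt{k+2}\le2(n+2)^{3/2}/\sqrt{27}$. So the corank is at least $\sqrt{27/\pi}\,2^n(n+2)^{-3/2}$, which exceeds $a_n$ for large $n$.
\end{proof}

\section{Asymptotic behavior of the order of the torsion}

\noindent For $y\ge1$, with integer part $\lfloor y\rfloor$ and fractional part $\{y\}$, define $\vartheta(y)\in(0,\pi/2]$ and $\Phi(y)$ by
\[\sin^2\vartheta=\frac{(\lfloor y\rfloor+1)\{y\}^3+\lfloor y\rfloor(1-\{y\})^3}{y^3},\qquad\Phi(y)=\frac{2\vartheta-\sin2\vartheta}\pi.\]
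The function $\Phi$ is continuous and $O(y^{-3})$. Let $\gamma$ be Euler's constant.

\begin{theo}\label{growth}
As $n\to\infty$,
\[\log|\tor K_*(\mathscr A_{n,\theta})|=2^n\bigl(\tfrac12\log n+C+o(1)\bigr),\qquad C=\frac{\gamma-\log96}2+\int_1^\infty\Phi(y)\,\frac{dy}y.\]
The same holds for every $\FF$ with $|B|=1$.
\end{theo}

\noindent For an endomorphism $X$ of $\MM=\Lambda^*V$, let $\ell(X)$ be the length of $\tor\coker X$. With $\ell_p=\ell(\wedge^*u-1)$, we must estimate $\sum_p\ell_p\log p$. Probabilities below refer to a uniformly random subset $I$, and implied constants are absolute.

\subsection{Small primes}

\begin{lemm}\label{small}
Let $p\le n$. Then $\ell_p\le\ell(L)=O(2^nn^{-1}\log^{3/2}n)$, and $\tor\coker L$ is killed by $p^{O(n\log n)}$.
\end{lemm}
\begin{proof}
Both lengths are the least valuation of a minor of order $2^n-a_n$. A nonzero minor of $L$ of this order is block diagonal with respect to $w$. The corresponding minor of $\wedge^*u-1$ is block triangular with the same diagonal blocks. Hence $\ell_p\le\ell(L)$.

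We next construct a lattice near $\MM$ on which $L$ has torsion-free cokernel. Call two lattices \emph{close} if each contains $p^{O(\log n)}$ times the other. Let $F$ be the derivation with $Fx^i=i(n-i)x^{i-1}$. Then $L$ and $F$ generate an action of $\mathfrak{sl}_2$ with weights $w$. Write $x_I=\bigwedge_{i\in I}x^i$, and call $\sum_{i\in I}i$ its degree. The lattice $\MM'$ spanned by the $x_I/\prod_{i\in I}i!$ is stable under all $L^{(k)}$ and $F^{(k)}$, because these act on the $x^i/i!$ by binomial coefficients.

On the weight space $-d\le0$, the projection onto $\ker F$ along the image of $L$ is the classical extremal projector
\[\Pi=\sum_{i\ge0}(-1)^i\binom{d+i+1}i^{-1}L^{(i)}F^{(i)}.\]
Indeed, if $Fv=0$ and $L^{(a)}v$ has weight $-d$, then $\Pi$ multiplies $L^{(a)}v$ by $\sum_i(-1)^i\binom ai\binom{d+a+i}i\big/\binom{d+i+1}i$. For $a\ge1$ this is an $a$-th difference of a polynomial of degree $a-1$, and so is zero.

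Write a weight vector $v\in\MM'$ as $\sum_kL^{(k)}v_k$, with $v_k\in\ker F$ of weight $-d_k\le-k$. Then $v_k=\binom{d_k}k^{-1}\Pi F^{(k)}v$. All these binomial coefficients have valuation $O(\log n)$, by Kummer's theorem. Choose a basis $(v_\alpha)$ of $\MM'\cap\ker F$, with $v_\alpha$ lying in one exterior power and having degree $N_\alpha$. It follows that the span of the $L^{(k)}v_\alpha$ is close to $\MM'$.

Let $\MM''$ be spanned by the $p^{\lfloor N_\alpha/(p-1)\rfloor}L^kv_\alpha$. It is a direct sum of modules $R[L]/(L^d)$, so $\MM''/L\MM''$ is torsion-free. By Legendre's formula, $v_p(k!)=k/(p-1)+O(\log n)$ for $k\le n^2$. So $\MM''$ is close to the lattice obtained from $\MM'$ by multiplying each part of degree $N$ by $p^{\lfloor N/(p-1)\rfloor}$. That lattice is spanned by the $p^{\lfloor\phi(I)\rfloor}x_I$, where
\[\phi_i=\frac i{p-1}-v_p(i!)\in[0,\,1+\log_2n].\]
Since $0\le\phi(I)=O(n\log n)$, the assertion about the exponent follows.

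Let $[\,\cdot:\cdot\,]$ denote the relative length of two lattices in the same space. Let $\mathcal K$ and $\mathcal J$ be the kernel and image of $L$ on $\MM[1/p]$. Computing $[\MM:\MM'']$ through $\mathcal K$ and through $\mathcal J$, and using $L\MM''=\MM''\cap\mathcal J$, we obtain
\[\ell(L)=[\MM\cap\mathcal K:\MM''\cap\mathcal K]-[(\MM+\mathcal J)/\mathcal J:(\MM''+\mathcal J)/\mathcal J].\]
Both terms concern spaces of dimension $a_n$. Taking $a_n$-th exterior powers shows that, up to $O(a_n\log n)$, each term lies between the sum of the $a_n$ smallest and the sum of the $a_n$ largest values $\phi(I)$. By Hoeffding's inequality, $|\phi(I)-\EE\phi|=O(\sqrt n\log^{3/2}n)$ for all but $O(2^nn^{-4})$ subsets. Hence
\[\ell(L)=O(a_n\sqrt n\log^{3/2}n)+O(2^nn^{-3}\log n),\]
and \eqref{an} finishes the proof.
\end{proof}

\subsection{Intermediate primes}

\begin{lemm}\label{middle}
For $n^{4/5}\le p<n$ we have $p\ell_p/2^n=O((p/n)^{2/3})$. If $n\to\infty$ and $n/p\to y\in(1,\infty)$, then $p\ell_p/2^n\to\Phi(y)$.
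\end{lemm}
\begin{proof}
Here $|h_i|\le n^{1/5}$ and $|c_i|<p$, so Hoeffding's inequality gives $\delta\le2^{n+1}\exp(-2n^{1/5})$. Proposition \ref{approx} for $\wedge^ru-1$ bounds $\ell_p$ from below. The same proposition for $L$, together with Lemma \ref{small}, bounds it from above. The result is
\[\ell_p=S+O\bigl(2^n\exp(-n^{1/5})\bigr),\qquad S=\sum_{r,j}(j+1)t_{r,j}.\]

Let $h=h(I)$ and $\tilde c=c(I)+\rho$, where $\rho$ is independent of $I$ and equals $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Put $\nu(j,c)=\PP(h=j,\ \tilde c=c)$. This is even in each variable. By \eqref{210} it is nonincreasing in $|c|$, because $\mu_{r,j}$ is a character of $SL_2$. Summation by parts in $j$ gives $pS/2^n=S_1-S_2$, where
\[S_1=4p\sum_{j\in\Z}\ \sum_{k=|j|+2,\,|j|+4,\dots}\nu(j,kp),\qquad S_2=4p\sum_{k\ge1}(k-1)\,\nu(k,kp).\]
By monotonicity,
\begin{equation}\label{S1}
\PP(|\tilde c|\ge p|h|+2p)\le S_1\le\PP(|\tilde c|>p|h|).
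\end{equation}

The event $|\tilde c|>p|h|$ implies $|w(I)|\le2|\tilde c|+1$. The variance of $\tilde c$ is $O(np^2)$, and each value of $w(I)$ has probability at most $a_n/2^n=O(n^{-3/2})$. So for $N\ge1$ the event has probability $O(np^2/N^2+Nn^{-3/2})$. Taking $N=n^{3/2}(p/n)^{2/3}$ proves the first assertion.

Now let $n/p\to y$, and put $\sigma^2=\operatorname{Var}w(I)=(n^3-n)/12$. By \eqref{dec}, $h(I)$ and $c(I)$ are centered and uncorrelated, and $\operatorname{Var}c(I)/\sigma^2\to\sin^2\vartheta(y)$. By the central limit theorem, $(ph,\tilde c)/\sigma$ converges in law to a pair $(\xi,\zeta)$ of independent centered Gaussians with variances $\cos^2\vartheta$ and $\sin^2\vartheta$. Thus \eqref{S1} gives
\[S_1\to\PP(|\zeta|>|\xi|)=2\vartheta/\pi.\]

For $S_2$, fix $\epsilon>0$ and let $\Delta=\lfloor\epsilon\sigma\rfloor$. Monotonicity gives
\[\PP(h=k,\ 0\le\tilde c-ph<\Delta)\le\Delta\,\nu(k,kp)\le\PP(h=k,\ -\Delta<\tilde c-ph\le0),\]
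the second inequality being valid when $kp\ge\Delta$. The terms with $kp<\Delta$ contribute at most $4\Delta\,\PP(\tilde c=ph)=O(\epsilon)$ to $S_2$, since $c(I)-ph(I)$ has the same law as $w(I)$. Second moments are bounded, so every limit point of $S_2$ lies between
\[\frac4\epsilon\EE[\xi_+;\,0\le\zeta-\xi\le\epsilon]\quad\text{and}\quad\frac4\epsilon\EE[\xi_+;\,-\epsilon\le\zeta-\xi\le0]+O(\epsilon).\]
Letting $\epsilon\to0$, we conclude that
\[S_2\to\frac4{2\pi\sin\vartheta\cos\vartheta}\int_0^\infty t\exp\Bigl(-\frac{t^2}{2\sin^2\vartheta\cos^2\vartheta}\Bigr)dt=\frac{\sin2\vartheta}\pi.\qedhere\]
\end{proof}

\subsection{Summing over all primes}

\begin{proof}[Proof of Theorem \ref{growth}]
By Lemma \ref{small} and Chebyshev's estimate, the primes below $n^{4/5}$ contribute $o(2^n)$ to $\sum\ell_p\log p$. By Lemma \ref{middle}, those in $[n^{4/5},\epsilon n]$ or $[(1-\epsilon)n,n)$ contribute $O(\epsilon^{2/3}2^n)$ for large $n$. Between these ranges, $p\ell_p/2^n-\Phi(n/p)\to0$ uniformly. The prime number theorem now gives
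\begin{equation}\label{below}
2^{-n}\sum_{p<n}\ell_p\log p\to\int_1^\infty\Phi(y)\frac{dy}y.
\end{equation}

Let $\kappa$ have the law of $(w(I)+\rho)/2$, conditioned on this number being an integer. That event has probability $\frac12$ for every $I$. Put $q(d)=\PP(\kappa\neq0,\ d\mid\kappa)$. For $p\ge n$, Theorem \ref{main} says that $\ell_p=2^nq(p)$. The probabilities $\PP(\kappa=k)$ are even, nonincreasing in $|k|$, and $O(n^{-3/2})$. Hence
\[1/d-O(n^{-3/2})\le q(d)\le1/d.\]
With von Mangoldt's function $\Lambda$, we have $\sum_d\Lambda(d)q(d)=\EE[\log|\kappa|;\,\kappa\ne0]$. The terms with $d<n$ add up to
\[\sum_{d<n}\Lambda(d)/d+O(n^{-1/2})=\log n-\gamma+o(1).\]
The proper prime powers $d\ge n$ contribute $o(1)$.

Finally, $2\kappa/\sigma$ tends in law to a standard Gaussian $\mathcal N$, and $\EE\log|\mathcal N|=-(\gamma+\log2)/2$. The bounds on the point probabilities and on the variance make $\log|2\kappa/\sigma|$ uniformly integrable on $\kappa\ne0$. Therefore
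\[2^{-n}\sum_{p\ge n}\ell_p\log p=\frac12\log\frac{n^3}{48}-\frac{\gamma+\log2}2-\log n+\gamma+o(1).\]
Adding \eqref{below} proves the theorem.
\end{proof}

\section{Ascending Furstenberg transformations}

\begin{theo}\label{class}
Let $\mathscr F$ and $\mathscr F'$ be the algebras of ascending transformations with data $(n,\theta,(k_i))$ and $(n',\theta',(k_i'))$.
\begin{itemize}
\item[(i)] $K_1(\mathscr F)\cong K_1(\mathscr F')$ if and only if $n=n'$ and $|k_i|=|k_i'|$ for all $i$.
\item[(ii)] If $\theta,\theta'$ are irrational, then $M_l(\mathscr F)\cong M_{l'}(\mathscr F')$ if and only if, in addition to these equalities, $l=l'$ and $\theta'\in\pm\theta+\Z$.
\end{itemize}
\end{theo}
\begin{proof}
Conjugating by $\zeta_i\mapsto\zeta_i^{\pm1}$ changes the signs of $\theta,k_1,\dots,k_{n-1}$ in any prescribed way. With \eqref{PV}, this proves sufficiency in both parts.

Suppose the $K_1$-groups are isomorphic. Then $n=n'$, because $a_n$ is strictly increasing \cite[Proposition 6.5]{R}. Suppose that for some prime $p$ there is an index $j$ with $v_p(k_j)\ne v_p(k_j')$. Take the least such $j$, and assume $v:=v_p(k_j)<v_p(k_j')$. Let $\mathcal O=\Z/p^{v+1}$. After a diagonal change of basis over $\mathcal O$, we may assume $k_i=k_i'$ in $\mathcal O$ for $i<j$. Since the transformations are ascending, $k_i'=0$ in $\mathcal O$ for all $i\ge j$.

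Give the $i$-th basis vector the degree $(i-j)_+$. Over $\mathcal O$, the matrix $\mathsf A'$ preserves degrees and $\mathsf A-\mathsf A'$ lowers them. So $\wedge^r\mathsf A-1$ is block triangular, with block diagonal part $\wedge^r\mathsf A'-1$. By the snake lemma,
\[|\coker(\wedge^r\mathsf A-1)\otimes\mathcal O|\le|\coker(\wedge^r\mathsf A'-1)\otimes\mathcal O|\qquad\text{for every }r.\]
For $r=1$ the two groups are $\mathcal O\oplus\bigoplus_i\mathcal O/k_i$ and $\mathcal O\oplus\bigoplus_i\mathcal O/k_i'$. The inequality is then strict, as $k_j\ne0$ in $\mathcal O$. The kernels in \eqref{PV} are free of ranks $a_{n,r}$ for both algebras. Hence $|K_1(\mathscr F)\otimes\mathcal O|<|K_1(\mathscr F')\otimes\mathcal O|$, a contradiction. This proves (i).

For irrational $\theta$, the algebra $M_l(\mathscr F)$ has a unique tracial state, whose range on $K_0$ is $l^{-1}(\Z+\theta\Z)$ \cite[Corollary 1.5 and Theorem 7.2]{R}. The rational elements of this group determine $l$. The group then determines $\pm\theta$ modulo $\Z$, which proves (ii).
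\end{proof}

\noindent The divisibility hypothesis cannot be dropped. Phillips \cite{P} showed that on $\mathbb T^3$ interchanging $k_1$ and $k_2$ gives an isomorphic algebra.

\section{Concluding remarks}

\noindent\textbf{I)} We have not determined the isomorphism type of the $p$-torsion when $p\le n/2$ or $p\mid B$. For $n^{4/5}\le p\le n/2$ with $p\nmid B$, Proposition \ref{approx} determines it up to $O(2^n\exp(-n^{1/5}))$ cyclic summands. An exact formula for all $p$ would in particular count the Jordan blocks of every exterior power of every indecomposable modular representation of a cyclic $p$-group.

\medskip
\noindent\textbf{II)} We have not computed the best $n_0$ in Theorem \ref{primes}. It is at least $16$: for $n=15$ and $p=11$ we have $c_{\max}=20$, so $K_*(\mathscr A_{15,\theta})$ has no $11$-torsion.

\appendix
\section{Tilting modules of $SL_2$}\label{tilt}

\noindent We recall the following facts about $SL_2$ in characteristic $p$; see \cite[\S\S1--2]{D} and \cite[II.E]{J}. The raising operator is denoted by $E$.

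Tilting modules are closed under direct sums, direct summands and tensor products. Each is a direct sum of indecomposable ones $T(\lambda)$, of highest weight $\lambda\ge0$. For $\lambda\le p-1$ we have $T(\lambda)=\bar V_{\lambda+1}$. For $0<a<p$, the module $T(p-1+a)$ has character $[p]_z(z^a+z^{-a})$ and is free over $\mathbb F_p[E]/(E^p)$. If $\lambda=p-1+a+pb$ with $0\le a<p$ and $b\ge0$, then
\[T(\lambda)\cong T(p-1+a)\otimes T(b)^{[1]},\]
where $[1]$ is the Frobenius twist. For such $\lambda$ put $b_\lambda=b$. Put $\varepsilon_\lambda=1$ if $a=0$, and $\varepsilon_\lambda=2$ otherwise.

\begin{lemm}\label{T}
Exterior powers of direct sums of modules $\bar V_d$ with $d\le p$ are tilting, and $\dim T(\lambda)\le(\lambda+1)^2$. If $p-1\le\lambda<p^2$, then $E$ has $\varepsilon_\lambda(b_\lambda+1)$ Jordan blocks on $T(\lambda)$, all of size $p$. For these $\lambda$ and all $j\ge0$, each of the numbers
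\[\rank\bigl(E^{((j+2)p-1)}|T(\lambda)\bigr),\qquad\Theta_j(\ch T(\lambda)),\qquad\varepsilon_\lambda(b_\lambda+1)-\beta\bigl(\ch T(\lambda)[j+1]_{z^p}\bigr)\]
equals $\varepsilon_\lambda(b_\lambda-j)_+$. If $\lambda<p-1$, the first two numbers are zero.
\end{lemm}
\begin{proof}
For $i<p$, the module $\Lambda^i\bar V_d$ is a summand of $\bar V_d^{\otimes i}$. For $i\ge p$ it is trivial or zero. This gives the first assertion. The dimension bound follows by induction from $\dim T(\lambda)\le2p\dim T(b)$. The last assertion is clear from the weights.

Let $p-1\le\lambda<p^2$, so that $b<p$ and $T(b)=\bar V_{b+1}$. Since $E$ kills a Frobenius twist, its Jordan type is as stated. On $T(p-1+a)$ we have $E^{(k)}=0$ for $k\ge2p-1$. So $E^{((j+2)p-1)}$ acts as $E^{(p-1)}\otimes(E^{(j+1)})^{[1]}$, which has rank $\varepsilon_\lambda(b-j)_+$.

For $d\ge1$, the product $\ch T(p-1+a)\,[d]_{z^p}$ equals $[pd]_z$ if $a=0$, and $[pd+a]_z+[pd-a]_z$ otherwise. Take $d=b+1$. By \eqref{210}, the term of index $k$ in $\Theta_j(\ch T(\lambda))$ is $2\varepsilon_\lambda$ for $k\le b$, is $\varepsilon_\lambda$ for $k=b+1$, and is zero for larger $k$. These terms add up to $\varepsilon_\lambda(b-j)_+$.

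Finally, $[b+1]_{z^p}[j+1]_{z^p}$ is a sum of $\min(b,j)+1$ terms $[d]_{z^p}$. Hence $\beta(\ch T(\lambda)[j+1]_{z^p})=\varepsilon_\lambda(\min(b,j)+1)$.
\end{proof}

\end{document}
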